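\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Aut{{\rm Aut}}
\def\Sym{{\rm Sym}}
\def\GL{{\rm GL}}
\def\ord{{\rm ord}}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tA}{\widetilde A}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}

\begin{document}
\title[Skew morphisms of finite abelian groups]{Classification of skew morphisms and regular Cayley maps of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation $\varphi$ of a finite abelian group $A$ is a skew morphism if $\varphi(0)=0$ and each of the mappings $b\mapsto\varphi(a+b)-\varphi(a)$ is a power of $\varphi$. We classify the skew morphisms of all finite abelian groups. Each of them is obtained by lifting $A$ along an explicit section to an abelian extension $\tA$ of $A$ with cyclic kernel, applying an automorphism of $\tA$, and projecting back to $A$. We determine exactly which extensions and automorphisms occur, and we show that every skew morphism is obtained only once. The description is not recursive, and it is the same for all primes, including $2$. We use it to classify the regular Cayley maps of all finite abelian groups, and to express the number of skew morphisms of any abelian $p$-group of odd order as a weighted count of its automorphisms.
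\end{abstract}

\maketitle

%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%

Let $A$ be a finite abelian group, written additively. A \emph{skew morphism} of $A$ is a permutation $\varphi$ of $A$ such that $\varphi(0)=0$ and
\[ \varphi(a+b)=\varphi(a)+\varphi^{\pi(a)}(b)\quad\text{for all } a,b\in A, \]
for some function $\pi\colon A\to\ZZ_{\ord(\varphi)}$, called the \emph{power function} of $\varphi$. The elements $a$ with $\pi(a)=1$ form a subgroup $\ker\varphi$, the \emph{kernel} of $\varphi$. The skew morphisms with kernel $A$ are the automorphisms of $A$, and all others are called \emph{proper}.

Jajcay and \v{S}ir\'a\v{n}~\cite{JS} defined skew morphisms, for arbitrary finite groups, in order to recognise regular Cayley maps. Two problems have guided the subject since then: to find all skew morphisms of the groups in a given family, and to find all regular Cayley maps of these groups. For abelian groups both have been solved only in special cases. For cyclic groups, Kov\'acs and Nedela proved a decomposition theorem~\cite{KN11} and settled the case of odd prime power order~\cite{KN17}. The coset-preserving skew morphisms of cyclic groups were found in~\cite{BJ}, and those of cyclic $2$-groups with kernel of index four in~\cite{Hu}. Bachrat\'y and Hagara~\cite{BH} characterised the skew morphisms of all finite cyclic groups recursively, and asked for an alternative characterisation. Much less is known for non-cyclic groups. The abelian groups without proper skew morphisms were determined in~\cite{CJT16}. There are structure theorems for the skew product groups of elementary abelian $p$-groups~\cite{DLYZ}, with an enumeration in rank at most three, and of abelian $p$-groups~\cite{He}. The systematic study of regular Cayley maps of abelian groups goes back to Conder, Jajcay and Tucker~\cite{CJT07}. Complete classifications are known for cyclic groups~\cite{CT} and for elementary abelian groups~\cite{DYL}, and the $t$-balanced maps were described in terms of polynomial rings in~\cite{Chen}.

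In this paper we solve both problems for all finite abelian groups. We attach to a skew morphism $\varphi$ of $A$ three numbers $d$, $n$, $s$ and a homomorphism $t$ from $A$ to an explicit group of order at most $n$. These define an abelian group $\tA$ on the set $A\times\ZZ_n$, and we show that $\varphi$ is given by a closed formula in terms of one \emph{automorphism} $\alpha$ of $\tA$. The automorphisms that occur are precisely those of order $dn$ which satisfy two short identities, and the correspondence is a bijection (Theorem~\ref{thm:main}). One consequence is that every skew morphism of a finite abelian group becomes an automorphism after factoring out a single cyclic subgroup. If $\varphi$ comes from a regular Cayley map, then $\tA$ is a quotient of a $\ZZ[x]$-module with two generators and four relations, and this leads to the classification of these maps (Theorem~\ref{thm:maps}).

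As in~\cite{CJT07,CT}, our starting point is It\^o's theorem~\cite{Ito} and its refinement by Conder and Isaacs~\cite{CI}. Geometric sums like ours appear in the formulae of~\cite{KN17}, and the operation $\xi+\xi'-r\xi\xi'$ used below is an instance of the well-known link between factorised groups and adjoint groups of rings; see~\cite{AFG}. The new ingredient is the group $\tA$, on which the problem becomes linear.

Section~\ref{sec:prel} collects the background. In Section~\ref{sec:lift} we construct $\tA$ and state the main theorem, which is proved in Section~\ref{sec:main}. Section~\ref{sec:maps} deals with regular Cayley maps, Section~\ref{sec:apps} contains further applications, and Section~\ref{sec:remarks} some closing remarks.

%%%%%%%%%%%
\section{Preliminaries}\label{sec:prel}
%%%%%%%%%%%

Suppose that $G=AC$ is a finite group, where $C=\langle c\rangle$ and $A\cap C=1$. If we identify $A$ with the set of left cosets of $C$, then $c$ acts on $A$ as a permutation $\varphi$. For every $j$ and every $a\in A$ there is $j'$ such that
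\begin{equation}\label{eq:skewprod}
c^ja=\varphi^j(a)c^{j'},\quad\text{and then}\quad \varphi^j(a+b)=\varphi^j(a)+\varphi^{j'}(b)\ \text{ for all } b\in A.
\end{equation}
In particular, $\varphi$ is a skew morphism. The action of $G$ is faithful if and only if $\ord(\varphi)=|C|$. Conversely, every skew morphism $\varphi$ of $A$ arises in this way from its \emph{skew product group} $A\langle\varphi\rangle\leq\Sym(A)$, in which $A$ acts by translations; see~\cite{CJT16}. Recall that $A$, being regular and abelian, is its own centraliser in $\Sym(A)$. We need the following known results.

\begin{theorem}[\cite{Ito}]\label{thm:ito}
A product of two abelian subgroups has abelian derived subgroup.
\end{theorem}

\begin{theorem}[{\cite[Section~15.3]{Hall}}]\label{thm:ext}
Let $\gamma$ be an automorphism of a group $N$, let $d\geq1$, and let $g_0\in N$ satisfy $\gamma(g_0)=g_0$ and $\gamma^d(g)=g_0gg_0^{-1}$ for all $g\in N$. Then the relations $cgc^{-1}=\gamma(g)$ and $c^d=g_0$ define a group $N\langle c\rangle$ containing $N$ as a normal subgroup of index $d$.
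\end{theorem}

\begin{theorem}[\cite{KN11}]\label{thm:orbit}
If an orbit of a skew morphism $\varphi$ of $A$ generates $A$, then its length is $\ord(\varphi)$.
\end{theorem}

\begin{theorem}[\cite{HD}]\label{thm:hd}
The mapping $\xi\mapsto q\xi+1$ permutes $\ZZ_n$ in a single cycle if and only if $q\equiv1$ modulo every prime divisor of $n$, and also modulo $4$ if $4\mid n$.
\end{theorem}

For an element $X$ of a ring and $j\geq0$ we write $[j]_X=1+X+\dots+X^{j-1}$. A \emph{type} is a triple $(d,n,s)$, where $d$ and $n$ are positive integers and $s\in\ZZ_n$, such that $s^d$ satisfies the condition on $q$ in Theorem~\ref{thm:hd}. Whenever a type is given, we use the following elements of $\ZZ_n$:
\[ q=s^d,\qquad r=[d]_s,\qquad e_j=[0]_q+[1]_q+\dots+[j-1]_q\quad(j\geq0). \]
They satisfy $(s-1)r=q-1$ and $[j]_q=j+(q-1)e_j$.

\begin{lemma}\label{lem:sums}
Let $(d,n,s)$ be a type, and let $n'$ be a divisor of $n$. Then:
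\begin{enumerate}[label={\rm (\alph*)}]
\item $j\mapsto[j]_q$ induces a permutation of $\ZZ_{n'}$ which fixes $0$;
\item if $n'\mid j$, then $2e_j\equiv0\pmod{n'}$;
\item $(1-s)e_j$ depends only on $j$ modulo $n$; and
\item if $(1-s)[j]_q=0$, then $2(1-s)e_j=(1-s)^2e_j=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Theorem~\ref{thm:hd} applied to $\ZZ_{n'}$. It shows that the sum of $n'$ consecutive terms $[j]_q$ is congruent to $n'(n'-1)/2$ modulo $n'$, which gives (b). If $n$ is even, then $s$ is odd. Hence $1-s$ annihilates every element of $\ZZ_n$ of order at most $2$. Now (c) follows from $e_{j+n}=e_j+e_n$ and $2e_n=0$. In (d), let $n'$ be the additive order of $1-s$. Then $n'\mid j$ by (a), so $2(1-s)e_j=0$ by (b), and therefore $(1-s)^2e_j=0$.
\end{proof}

%%%%%%%%%%%
\section{Lifting skew morphisms to automorphisms}\label{sec:lift}
%%%%%%%%%%%

Fix a type $(d,n,s)$. Let $\Delta$ be the set of all $\xi\in\ZZ_n$ for which $1-r\xi$ is a unit, and define an addition on $\Gamma=\Delta\times\ZZ_n$ by
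\[ (\xi,j)+(\xi',j')=(\xi\circ\xi',\ j+j'+\xi\xi'),\quad\text{where}\quad \xi\circ\xi'=\xi+\xi'-r\xi\xi'. \]
We have $1-r(\xi\circ\xi')=(1-r\xi)(1-r\xi')$, and a direct check shows that $(\Delta,\circ)$ and $\Gamma$ are abelian groups and that $\lambda(\xi,j)=\xi+rj$ is a homomorphism from $\Gamma$ to $\ZZ_n$. By induction on $l$,
\begin{equation}\label{eq:mult}
l(\xi,0)=\Bigl(\xi[l]_\chi,\ \xi^2\sum_{0\leq j<l}[j]_\chi\Bigr),\quad\text{where }\chi=1-r\xi.
\end{equation}
We put $\bar z=(0,1)$ and $\bar v=(1-s,0)$. Note that $\chi=q$ when $\xi=1-s$.

A \emph{frame} on a finite abelian group $A$ consists of a type $(d,n,s)$ and a homomorphism $t\colon A\to(\Delta,\circ)$ whose image contains $1-s$ and generates the additive group $\ZZ_n$. Given a frame, let $K$ be the kernel of $t$, and choose $v\in A$ with $t(v)=1-s$. This element is unique modulo $K$. Let $\tA$ be the abelian group on the set $A\times\ZZ_n$ with addition
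\[ (a,j)+(a',j')=\bigl(a+a',\ j+j'+t(a)t(a')\bigr), \]
and put $z=(0,1)$ and $\tv=(v,0)$. The projection $\pr\colon\tA\to A$ is a homomorphism with kernel $\langle z\rangle$. The mapping $\eta(a,j)=(t(a),j)$ is a homomorphism from $\tA$ to $\Gamma$, and we identify its kernel $K\times\{0\}$ with $K$. We also write $\lambda$ for $\lambda\eta$, so that $\lambda(a,j)=t(a)+rj$.

\begin{lemma}\label{lem:frame}
For every frame the following hold:
\begin{enumerate}[label={\rm (\alph*)}]
\item $\tA$ is generated by the elements $(a,0)$, and $\lambda(\tA)=\ZZ_n$;
\item $t(lv)=(1-s)[l]_q$ and $l\tv=(lv,(1-s)^2e_l)$ for all $l\geq0$; and
\item if $lv\in K$, then $l\tv=lv$. In particular, $n\tv=nv\in K$, and $\pr$ is injective on $K+\langle\tv\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(a,0)+(a',0)-(a+a',0)=t(a)t(a')z$, and $t(A)$ generates $\ZZ_n$. This gives (a). Part (b) follows from~\eqref{eq:mult}, and (c) follows from (b) and Lemma~\ref{lem:sums}(d).
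\end{proof}

We call an endomorphism $\alpha$ of $\tA$ \emph{compatible} if for all $y\in\tA$ we have
\begin{enumerate}[label={\rm (A\arabic*)}]
\item\label{A1} $\alpha(y)\equiv y-\lambda(y)\tv\pmod K$; and
\item\label{A2} $\alpha^d(y)=y+\lambda(y)(\alpha(z)-z)$.
\end{enumerate}
Thus $\alpha$ induces a prescribed mapping on $\tA/K$, and $\alpha^d-1$ has cyclic image. Both conditions are additive in $y$, and neither depends on the choice of $v$. We write $\tu=\alpha(z)-z$ and $u=\pr\tu$. Clearly $n\tu=0$.

\begin{lemma}\label{lem:comp}
If $\alpha$ is compatible, then $\lambda\alpha=s\lambda$, $\alpha(\tu)=s\tu$, and $\alpha^{dl}(y)=y+[l]_q\lambda(y)\tu$ for all $l\geq0$. In particular, $\alpha$ is an automorphism whose order divides $dn$. If its order is $dn$, then both $\tu$ and $u$ have order $n$.
\end{lemma}
\begin{proof}
Applying $\lambda$ to~\ref{A1} gives $\lambda\alpha=s\lambda$. Since $\alpha$ commutes with $\alpha^d-1$, we get $\lambda(y)\alpha(\tu)=s\lambda(y)\tu$ for all $y$, and so $\alpha(\tu)=s\tu$. The formula for $\alpha^{dl}$ follows by induction. By Lemma~\ref{lem:sums}(a) it shows that $\alpha^d$ and $\tu$ have the same order. Finally, $\tu\in K+\langle\tv\rangle$ by~\ref{A1}, so $u$ has this order too.
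\end{proof}

We can now state our main theorem. The formula in it is well defined by Lemma~\ref{lem:sums}(a),(c).

\begin{theorem}\label{thm:main}
Let $A$ be a finite abelian group. Given a frame $(d,n,s,t)$ on $A$ and a compatible automorphism $\alpha$ of $\tA$ of order $dn$, define
\begin{equation}\label{eq:main}
\varphi(a)=\pr\alpha\bigl(a,(1-s)e_l\bigr),\quad\text{where }[l]_q=t(a).
\end{equation}
Then $\varphi$ is a skew morphism of $A$ of order $dn$, with kernel $K$ and power function $\pi(a)=1-dl$. Conversely, every skew morphism of $A$ is obtained from exactly one such quintuple $(d,n,s,t,\alpha)$.
\end{theorem}

The case $n=1$ gives the automorphisms of $A$, and $\varphi$ is proper if and only if $n>1$. By Lemma~\ref{lem:comp}, only divisors $n$ of the exponent of $A$ occur.

For a small example, let $A=\ZZ_2\times\ZZ_4$, let $(d,n,s)=(2,2,1)$, and let $t$ be the first coordinate. Then $K$ is generated by an element $g$ of order $4$. The element $y=((1,0),0)$ satisfies $2y=z$, so $\tA=\langle y\rangle\oplus\langle g\rangle\cong\ZZ_4\times\ZZ_4$. The automorphism $y\mapsto y+g$, $g\mapsto g$ is compatible and has order $4$. The resulting skew morphism fixes $K$ pointwise and adds $g$ to every other element of $A$.

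%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
%%%%%%%%%%%

We first build a skew product group from $\alpha$, and then show that all skew product groups of $A$ are built in this way. The groups below contain two abelian subgroups $A$ and $B$. We keep additive notation inside each of them, use juxtaposition for the product in the whole group, and write $b^a=a^{-1}ba$.

\subsection{From automorphisms to skew morphisms}

Let a frame on $A$ and a compatible automorphism $\alpha$ be given. Define a subgroup of the direct product $\tA\times\ZZ_n$ by
\[ B=\{(y,j)\mid y+j\tv\in K\}, \]
and let $\iota\colon B\to\tA$ and $\nu\colon B\to\ZZ_n$ be the two projections. We identify $\ker\nu$ with $K$. Then $B=K+\langle w\rangle$, where $w=(-\tv,1)$. If $(y,j)\in B$, then $\lambda(y)=(s-1)j$. Hence, by~\ref{A1}, the formulae
\[ D(y)=(\alpha(y)-y,\lambda(y))\quad\text{and}\quad\psi(y,j)=(\alpha(y),sj) \]
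define a homomorphism $D\colon\tA\to B$ and an automorphism $\psi$ of $B$. Put $\rho=D(z)=(\tu,r)$, and for $a\in A$ abbreviate $D(a,0)$ to $D(a)$. For $j\geq 0$ we have
\begin{equation}\label{eq:sumD}
[j]_\psi D(y)=\bigl(\alpha^j(y)-y,\ [j]_s\lambda(y)\bigr).
\end{equation}
From the definitions, \ref{A2} and Lemma~\ref{lem:comp} we obtain, for $\kappa\in K$, $a\in A$ and $b\in B$,
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi(\kappa)=\kappa+D(\kappa),\qquad \psi(w)=w-D(v),\qquad \psi(\rho)=s\rho,\\
[d]_\psi D(a)=t(a)\rho,\qquad \psi^d(b)=b+(s-1)\nu(b)\rho.
\end{gathered}
\end{equation}
Since $n\rho=0$, $\nu(\rho)=r$ and $t(a+a')=t(a)\circ t(a')$, the rule
\begin{equation}\label{eq:action}
b^a=b-t(a)\nu(b)\rho
\end{equation}
defines an action of $A$ on $B$ by automorphisms. It commutes with $\psi$, and we have $b^v=\psi^d(b)$ and
\[ D(a+a')=D(a)+D(a')-t(a)t(a')\rho=D(a)^{a'}+D(a'). \]
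Therefore $ab\mapsto aD(a)\psi(b)$ is an endomorphism of $A\ltimes B$.

The copies of $K$ in $A$ and in $B$ are both central in $A\ltimes B$. Identifying them, we get a group $N=AB$ of order $n|A|$ with $A\cap B=K$. By the first identity in~\eqref{eq:psi} our endomorphism induces an endomorphism $\gamma$ of $N$, and by the second it fixes $vw$. We have $\gamma^j(a)=a\cdot[j]_\psi D(a)$, and so
\[ \gamma^d(a)=a\cdot(w-w^a)=(vw)^{-1}a(vw),\qquad \gamma^d(b)=b^v=(vw)^{-1}b(vw). \]
Thus $\gamma$ is an automorphism, and Theorem~\ref{thm:ext} gives a group $G_\alpha=N\langle c\rangle$ of order $dn|A|$ in which
\begin{equation}\label{eq:rel}
cac^{-1}=aD(a),\qquad cbc^{-1}=\psi(b),\qquad c^{-d}=vw.
\end{equation}

\begin{lemma}\label{lem:formula}
The subgroup $C=\langle c\rangle$ has order $dn$, and $G_\alpha=AC$ with $A\cap C=1$. Let $\varphi$ be the skew morphism of $A$ induced by $c$. If $j,l\geq0$ and $[l]_q=[j]_st(a)$, then $c^ja=\varphi^j(a)c^{j-dl}$ and
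\begin{equation}\label{eq:powers}
\varphi^j(a)=\pr\alpha^j(a,0)+(1-s)e_lu,\qquad \varphi^j(a)\equiv a-lv\pmod K.
\end{equation}
In particular, $\varphi$ is given by~\eqref{eq:main}.
\end{lemma}
\begin{proof}
By~\eqref{eq:action} and Lemma~\ref{lem:frame}(b) we have $w^{jv}=w+(s-1)[j]_q\rho$. Hence
\begin{equation}\label{eq:cpow}
c^{-dl}=(vw)^l=(lv)w_l,\quad\text{where } w_l=lw+(s-1)e_l\rho\ \text{ and }\ \nu(w_l)=[l]_q.
\end{equation}
This element lies in $A$ if and only if $n\mid l$. Also $w_n=nw=-nv\in K$, so $c^{dn}=1$. Since $C\cap N=\langle c^d\rangle$, the first assertion follows.

Now let $b=[j]_\psi D(a)$. Then $\nu(b)=[j]_st(a)=\nu(w_l)$, so $\kappa=b-w_l$ lies in $K$, and
\[ c^jac^{-j}=ab=(a+\kappa-lv)(lv)w_l=(a+\kappa-lv)c^{-dl}. \]
So $\varphi^j(a)=a+\kappa-lv$. By~\eqref{eq:sumD} we have $\kappa=\pr\iota(b-w_l)=\pr\alpha^j(a,0)-a+lv+(1-s)e_lu$, which proves~\eqref{eq:powers}. For $j=1$ this is~\eqref{eq:main}, because $\pr\alpha(z)=u$.
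\end{proof}

\begin{lemma}\label{lem:order}
The skew morphism $\varphi$ has order $dn$ if and only if $\alpha$ has order $dn$.
\end{lemma}
\begin{proof}
We first show that for $b\in B$,
\begin{equation}\label{eq:two}
b\in C\ \Longrightarrow\ 2\iota(b)=0,\qquad\text{and}\qquad\iota(b)=0\ \Longrightarrow\ 2b\in C.
\end{equation}
By~\eqref{eq:cpow}, the elements of $B\cap C$ are the powers $c^{-dl}$ with $lv\in K$, that is, with $(1-s)[l]_q=0$. For such $l$ Lemma~\ref{lem:frame}(c) gives $\iota(c^{-dl})=(s-1)e_l\tu$, and this has order at most $2$ by Lemma~\ref{lem:sums}(d). Next, suppose that $\iota(b)=0$, and write $\nu(b)=[l]_q$. Then $(s-1)[l]_q=\lambda\iota(b)=0$, so $b'=c^{-dl}$ lies in $B$. The elements $2b$ and $2b'$ have the same images under $\iota$ and $\nu$, so they are equal. This proves~\eqref{eq:two}.

Both orders divide $dn$. So let $p$ be a prime divisor of $dn$ and let $j=dn/p$; we must show that $\varphi^j=1$ if and only if $\alpha^j=1$. By Lemma~\ref{lem:frame}(a), the group $T=[j]_\psi D(\tA)$ is generated by the commutators $a^{-1}c^jac^{-j}$. Hence $\varphi^j=1$ if and only if $T\leq C$. On the other hand, by~\eqref{eq:sumD} we have $\alpha^j=1$ if and only if $\iota(T)=0$.

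Suppose that $\varphi^j=1$. Then $\langle c^j\rangle$ lies in the core of $C$, so it is a normal subgroup of order $p$, and it contains $T$. If $p$ is odd, then $\iota(T)=0$ by~\eqref{eq:two}. If $p=2$, then $c^j$ is central and $T=0$.

Suppose that $\alpha^j=1$. Then $s^j=1$ by Lemma~\ref{lem:comp}, so $p[j]_s=[dn]_s=r[n]_q=0$. Since $T$ is generated by $(0,[j]_s)$, we have $pT=0$. If $p$ is odd, then $T=2T\leq C$ by~\eqref{eq:two}. If $p=2$ and $n$ is odd, then $[j]_s=0$ and so $T=0$. Finally, let $p=2$ and let $n$ be even. Some $t(a)$ is odd and $1-rt(a)$ is a unit, so $r$ is even. By Lemma~\ref{lem:sums}(a) we get $[j]_s=r[n/2]_q=0$, and again $T=0$.
\end{proof}

Lemmas~\ref{lem:formula} and~\ref{lem:order} prove the first half of Theorem~\ref{thm:main}. The kernel is $K$ because $1-dl\equiv1\pmod{dn}$ if and only if $[l]_q=0$.

\subsection{From skew morphisms to automorphisms}

\begin{proposition}\label{prop:exist}
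Every skew morphism $\varphi$ of $A$ is obtained from a frame and a compatible automorphism of order $dn$.
\end{proposition}
\begin{proof}
Let $G=A\langle c\rangle\leq\Sym(A)$, where $c=\varphi$, and define
\begin{equation}\label{eq:canon}
N=AG',\qquad K=Z(N),\qquad B=KG',\qquad d=|G:N|,\qquad n=|N:A|.
\end{equation}
Then $N=A\langle c^d\rangle$ and $\ord(\varphi)=dn$. Since $A$ is its own centraliser, $K\leq A$. By Theorem~\ref{thm:ito} the group $G'$ is abelian, so $A\cap G'\leq K$. It follows that $B$ is an abelian normal subgroup of $G$ with abelian quotient, and that $N=AB$, $A\cap B=K$ and $|B:K|=n$.

Define $D\colon A\to B$ and $\psi\in\Aut(B)$ by the first two relations in~\eqref{eq:rel}, and choose $v\in A$ and $w\in B$ with $c^{-d}=vw$. The normal closure of $D(A)$ is $G'$. Conjugating $a+a'$ and $vw$ by $c$, and $b$ and $a$ by $c^d$, we find that
\begin{equation}\label{eq:four}
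\begin{gathered}
D(a+a')=D(a)^{a'}+D(a'),\qquad \psi(w)=w-D(v),\\
\psi^d(b)=b^v,\qquad [d]_\psi D(a)=w-w^a.
\end{gathered}
\end{equation}

As the first step we show that $W=B/K$ is cyclic. Since $W\cong G'/(G'\cap A)$, this is due to Conder and Isaacs~\cite{CI}, but there is a short argument in our situation. The elements $c^{-dl}=(lv)\cdot[l]_{\psi^d}w$ meet every right coset of $A$ in $N$, so the elements $[l]_{\psi^d}w$ cover $W$. Let $p$ be a prime divisor of $n$. We may identify $W/pW$ with a quotient ring $R$ of $\ZZ_p[Y]$, in such a way that $w$ becomes $1$ and $\psi^d$ becomes multiplication by $Y$. Let $|R|=p^f$. The affine mapping $\xi\mapsto Y\xi+1$ permutes $R$ in a single cycle, so it gives a unipotent element of $\GL_{f+1}(p)$ of order $p^f$. This forces $p^{f-1}\leq f$, and so $f=1$ or $p=f=2$. In the latter case $Y\neq1$, so $R=\ZZ_2[Y]/((Y-1)^2)$ is a local ring with units $1$ and $Y$. As $G/B$ is abelian, $G$ acts $R$-linearly, that is, by multiplication by units. Since $\psi^d$ acts as $Y$, the number $d$ is odd, and hence $[d]_\psi$ acts as a unit. The last identity in~\eqref{eq:four} now shows that the image of $D(A)$ lies in the maximal ideal of $R$. But this ideal is $G$-invariant and $G'$ maps onto $R$, a contradiction. Thus $W$ is cyclic.

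It follows that $w$ generates $W$. Let $\nu\colon B\to\ZZ_n$ be the homomorphism with kernel $K$ and $\nu(w)=1$, and define $s\in\ZZ_n$ by $\nu\psi=s\nu$. The elements $[l]_{s^d}$ cover $\ZZ_n$, so $(d,n,s)$ is a type by Theorem~\ref{thm:hd}.

Next we show that $t=\nu D$ completes this type to a frame. Every subgroup between $K$ and $B$ is normal in $G$, so $t(A)$ generates $\ZZ_n$. Put $E(a)=w-w^a$. Since $A$ centralises $K$, we have $nE(a)=0$ and $b^a=b-\nu(b)E(a)$. Hence $D(a+a')=D(a)+D(a')-t(a)E(a')$, and the commutativity of $A$ gives
\[ t(a)E(a')=t(a')E(a)\quad\text{for all }a,a'\in A. \]
Choose $a_1,\dots,a_h\in A$ with $\sum t(a_j)=1$, and let $\rho=\sum E(a_j)$. Then $n\rho=0$ and $E(a)=t(a)\rho$ for all $a$. So~\eqref{eq:action} holds, and~\eqref{eq:four} gives
\begin{equation}\label{eq:D}
D(a+a')=D(a)+D(a')-t(a)t(a')\rho,\qquad[d]_\psi D(a)=t(a)\rho.
\end{equation}
Applying $\nu$ to the second identity gives $\nu(\rho)=r$, and then the first gives $t(a+a')=t(a)\circ t(a')$. In particular $(1-rt(a))(1-rt(-a))=1$, so $t$ is a homomorphism to $\Delta$. Also $t(v)=1-s$ by~\eqref{eq:four}, and we have a frame. If $t(a)=0$, then $a$ centralises $B$, so $a\in Z(N)=K$. Conversely $D(K)\leq K$, as $K$ is normal. Hence $K$ is the kernel of $t$.

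Finally, we construct $\alpha$. By~\eqref{eq:D}, the rule $D(a,j)=D(a)+j\rho$ defines a homomorphism $D\colon\tA\to B$ with $\nu D=\lambda$, and by Lemma~\ref{lem:frame}(a) we have $[d]_\psi D(y)=\lambda(y)\rho$ for all $y\in\tA$. Equation~\eqref{eq:cpow} holds in $G$, because it only uses~\eqref{eq:action} and $c^{-d}=vw$. For $l=n$ it gives $nw=-nv$. Since $n\tv=nv$, there is a unique homomorphism $\iota\colon B\to\tA$ which is the identity on $K$ and sends $w$ to $-\tv$. Define
\[ \alpha=1+\iota D. \]
We have $\iota(b)\equiv-\nu(b)\tv\pmod K$, so~\ref{A1} holds. The endomorphisms $\psi$ and $1+D\iota$ of $B$ agree on $K$ and on $w$, so they are equal, and therefore $\alpha\iota=\iota\psi$. It follows that
\[ \alpha^d(y)-y=[d]_\alpha\iota D(y)=\iota[d]_\psi D(y)=\lambda(y)\iota(\rho)=\lambda(y)(\alpha(z)-z), \]
which is~\ref{A2}. The mapping $b\mapsto(\iota(b),\nu(b))$ is an isomorphism from $B$ onto the group $B$ of the previous subsection, and it takes $w$, $\rho$, $D$ and $\psi$ to their namesakes. So $G$ satisfies the defining relations of $G_\alpha$. Both groups have order $dn|A|$, and hence $G=G_\alpha$. By Lemma~\ref{lem:formula} the skew morphism $\varphi$ is given by~\eqref{eq:main}, and by Lemma~\ref{lem:order} the order of $\alpha$ is $dn$.
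\end{proof}

It remains to prove uniqueness. Let $\varphi$ be obtained from $(d,n,s,t,\alpha)$. Since $\ord(\varphi)=dn$, the group $G=G_\alpha$ is the skew product group of $\varphi$. We claim that its subgroups $N$, $K$ and $B$ are those in~\eqref{eq:canon}. The quotient $G/B$ is abelian and $\nu D(A)$ generates $\ZZ_n$, so $B=KG'$ and $N=AG'$. We have $K\leq Z(N)\leq A$. If $a\in Z(N)$, then $D(a)\in Z(N)\cap B=K$, and so $t(a)=0$. Hence $K=Z(N)$, as claimed.

Thus $\varphi$ determines $N$, $K$, $B$, $d$ and $n$. By~\eqref{eq:rel} it determines $\psi$ and the elements $D(a)$, and it determines the pair $(v,w)$ up to replacement by $(v+\kappa,w-\kappa)$ with $\kappa\in K$. Such a replacement changes neither $\nu$ nor $\iota$. Therefore $\varphi$ determines $s$, $t$ and $\tA$, and by Lemma~\ref{lem:frame}(a) also $\alpha=1+\iota D$. This completes the proof of Theorem~\ref{thm:main}.

%%%%%%%%%%%
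\section{Regular Cayley maps of abelian groups}\label{sec:maps}
%%%%%%%%%%%

Let $a_0,\dots,a_{m-1}$ be distinct non-zero elements of a non-trivial finite abelian group $A$, forming a generating set that is closed under negation. They define a \emph{Cayley map} of valency $m$, namely the embedding of the Cayley graph in an oriented surface in which the neighbours of each vertex $a$ occur in the cyclic order $a+a_0,\dots,a+a_{m-1}$. By~\cite{JS}, this map is regular if and only if the cycle $(a_0,\dots,a_{m-1})$ extends to a skew morphism $\varphi$ of $A$. The extension is unique, being the automorphism of the map that rotates it one step about $0$. We regard the first generator $a_0$ as part of the data and speak of \emph{rooted} maps. Two rooted maps are \emph{equivalent} if a group isomorphism takes one sequence of generators to the other, term by term.

We call $(d,n,s,k,\tau)$ a \emph{map type} if $(d,n,s)$ is a type, $k$ is an integer with $0\leq k<dn$ such that $i=2k/d$ is an integer, and $\tau$ is a unit of $\ZZ_n$ satisfying
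\begin{equation}\label{eq:maptype}
r\tau=1+s^k\quad\text{and}\quad[k]_s\tau=[i]_q.
\end{equation}
For a map type, let $M$ be the $\ZZ[x]$-module with generators $y$, $z$ and relations
\begin{enumerate}[label={\rm (M\arabic*)}]
\item\label{M1} $nz=0$ and $(x-1)(x-s)z=0$;
\item\label{M2} $(x^d-1)y=\tau(x-1)z$; and
\item\label{M3} $(x^k+1)y+(1-s)e_i(x-1)z=\bigl(\tau^2-(1-s)^2e_i\bigr)z$.
\end{enumerate}
Since $n\bar v=0$ by~\eqref{eq:mult} and Lemma~\ref{lem:sums}, we can make $\Gamma$ a $\ZZ[x]$-module by setting $xg=g-\lambda(g)\bar v$.

\begin{lemma}\label{lem:eta}
There is a module homomorphism $\eta\colon M\to\Gamma$ with $\eta(y)=(\tau,0)$ and $\eta(z)=\bar z$.
\end{lemma}
\begin{proof}
As $1-r\tau=-s^k$ is a unit, $\bar y=(\tau,0)$ lies in $\Gamma$. We have $x\bar v=s\bar v$, $(x-1)\bar z=-r\bar v$ and $x^j\bar y=\bar y-[j]_s\tau\bar v$. So $\bar y$ and $\bar z$ satisfy~\ref{M1} and~\ref{M2}. The left-hand side of~\ref{M3} becomes
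\[ 2\bar y-[i]_q\bar v+(q-1)e_i\bar v=2\bar y-i\bar v=\bigl(\tau(2-r\tau),\tau^2\bigr)-\bigl((1-s)[i]_q,(1-s)^2e_i\bigr). \]
By~\eqref{eq:maptype} both first coordinates equal $(1-s^k)\tau$, so the difference is $(\tau^2-(1-s)^2e_i)\bar z$.
\end{proof}

\begin{theorem}\label{thm:maps}
The equivalence classes of rooted regular Cayley maps of finite abelian groups are in bijection with the tuples $(d,n,s,k,\tau,L)$, where $(d,n,s,k,\tau)$ is a map type, and $L$ is a proper submodule of finite index in $M$ such that $\eta(L)=0$ and $x$ has order $dn$ on $M/L$. The map given by such a tuple has valency $dn$, its group is the quotient $A=M/(L+\ZZ z)$ of abelian groups, and $a_j$ is the image of
\[ x^jy+(1-s)e_{l_j}xz,\quad\text{where }[l_j]_q=[j]_s\tau. \]
Moreover, $-a_j=a_{k+j-dl_j}$, with subscripts taken modulo $dn$.
\end{theorem}
\begin{proof}
Consider a rooted regular Cayley map of $A$ with skew morphism $\varphi$. Let $(d,n,s,t,\alpha)$ be the quintuple of $\varphi$, so the valency is $dn$ by Theorem~\ref{thm:orbit}. Write $a=a_0$, $\tau=t(a)$ and $-a=a_k$. The elements of $A$ whose image under $t$ lies in $\tau\ZZ_n$ form a subgroup. It contains $K$, $a$ and all $l_jv$, and so by~\eqref{eq:powers} it contains all $a_j$. Hence $\tau$ is a unit.

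The permutation $ac^k$ interchanges $0$ and $a$. Its square is therefore a power of $\varphi$ fixing $a$, and so it is trivial. Thus $c^ka=(-a)c^{-k}$. Comparing this with Lemma~\ref{lem:formula}, we get $2k\equiv dl_k\pmod{dn}$. So $i=2k/d$ is an integer congruent to $l_k$ modulo $n$, and $[k]_s\tau=[i]_q$. By~\eqref{eq:powers} we also have $2a\equiv iv\pmod K$. Applying $t$ gives $\tau(2-r\tau)=(1-s)[i]_q=(1-s^k)\tau$, so $r\tau=1+s^k$, and we have a map type.

Let $x$ act on $\tA$ as $\alpha$, and put $y=(a,0)$. By~\eqref{eq:powers}, the submodule generated by $y$ and $z$ projects onto $A$, and so it is $\tA$. The relations~\ref{M1} and~\ref{M2} hold by Lemma~\ref{lem:comp} and~\ref{A2}. Since $\varphi^k(a)=-a$, the left-hand side of~\ref{M3} lies in $\langle z\rangle$. The homomorphism $\eta\colon\tA\to\Gamma$ is injective on $\langle z\rangle$, and it is $\ZZ[x]$-linear by~\ref{A1}. So~\ref{M3} follows from Lemma~\ref{lem:eta}. Hence $\tA=M/L$ for a submodule $L$ with the stated properties, and the formula for $a_j$ is~\eqref{eq:powers}. The tuple depends only on the equivalence class of the map, and it determines this class.

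Conversely, take any tuple as in the statement, and let $A=M/(L+\ZZ z)$. The first coordinate of $\eta$ induces a homomorphism $t\colon A\to\Delta$. Its image contains the unit $\tau$, and it contains $1-s$ because $\eta((x-1)y)=-\tau\bar v$. So we have a frame. The element $z$ has order $n$ in $M/L$, since $\bar z$ has order $n$. It follows that the natural map to $A$ and the second coordinate of $\eta$ together identify $M/L$ with $\tA$. Under this identification $z=(0,1)$ and $y=(a,0)$, where $t(a)=\tau$.

Let $\alpha$ be multiplication by $x$. Then~\ref{A1} holds because $\eta$ is a module homomorphism. By~\ref{M1} and $\lambda\alpha=s\lambda$, both sides of~\ref{A2} are $\ZZ[x]$-linear, and they agree on the two generators by~\ref{M1} and~\ref{M2}. So Theorem~\ref{thm:main} gives a skew morphism $\varphi$ of order $dn$, and $a_j=\varphi^j(a)$ by~\eqref{eq:powers}. Relation~\ref{M3} gives $a_k=-a$, and then~\eqref{eq:skewprod} and Lemma~\ref{lem:formula} give
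\[ 0=\varphi^j(a+a_k)=a_j+a_{k+j-dl_j}. \]
Hence the orbit of $a$ is closed under negation.

To see that this orbit generates $A$, note that $a_d-a_0=(\tau+(1-s)e_l)u$, where $[l]_q=r\tau$. Let $p$ be a prime divisor of $n$ with $s\not\equiv1\pmod p$. Then $p$ is odd and divides $r$, so by Lemma~\ref{lem:sums}(a),(b) it divides $l$ and $e_l$. Thus every prime divisor of $n$ divides $(1-s)e_l$, and $\tau+(1-s)e_l$ is a unit. So the subgroup generated by the $a_j$ contains $u$, and hence the images of all $x^jz$ and $x^jy$. It is therefore $A$. Also $A\neq0$, since $t(a)\neq0$ if $n>1$, and $A=M/L$ if $n=1$. By Theorem~\ref{thm:orbit} we obtain a rooted regular Cayley map of valency $dn$. By the uniqueness in Theorem~\ref{thm:main}, its tuple is the one we started with.
\end{proof}

The next proposition simplifies~\eqref{eq:maptype}, describes $M$, and shows that no map type is superfluous.

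\begin{proposition}\label{prop:M}
If $i$ is even, then~\eqref{eq:maptype} is equivalent to $r\tau=1+s^k$. If $i$ is odd, then $d=2h$ for an integer $h$, and~\eqref{eq:maptype} is equivalent to $[h]_s\tau=[i]_{-s^h}$. For every map type, the submodule $Z=\ZZ[x]z$ of $M$ is isomorphic to $\ZZ_n\times\ZZ_n$ as a group, and
\[ M/Z\cong\ZZ_2[x]/(x^d-1)\ \text{ if $i$ is even},\qquad M/Z\cong\ZZ[x]/(x^h+1)\ \text{ if $i$ is odd}. \]
Every submodule $L$ in Theorem~\ref{thm:maps} maps isomorphically onto an ideal of this ring. Every map type admits such a submodule, and it admits infinitely many if $i$ is odd.
\end{proposition}
\begin{proof}
For even $i$ we have $[k]_s=r[i/2]_q$ and $[i]_q=(1+s^k)[i/2]_q$, which gives the first claim. For odd $i$, put $\sigma=s^h$. The two equations in~\eqref{eq:maptype} say that $[h]_s\tau-[i]_{-\sigma}$ is annihilated by $1+\sigma$ and by $[i]_\sigma$, respectively. Since $[i]_\sigma\equiv1$ modulo $1+\sigma$, the second claim follows.

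Clearly $M/Z\cong\ZZ[x]/(x^d-1,x^k+1)$, which is the stated ring. The relations~\ref{M1} alone define a module isomorphic to $\ZZ_n\times\ZZ_n$, so we must check that~\ref{M2} and~\ref{M3} impose nothing further on $z$. The greatest common divisor of $x^d-1$ and $x^k+1$ in $\ZZ[x]$ is $g=1$ for even $i$, and $g=x^h+1$ for odd $i$. Every combination of~\ref{M2} and~\ref{M3} that eliminates $y$ is a multiple of the one with coefficients $(x^k+1)/g$ and $-(x^d-1)/g$. In view of~\ref{M1}, this one reads $\tau F(s)(x-1)z=0$, where $F=(x^k+1)/g-\tau[d]_x/g$. By the previous paragraph $F(s)=0$, as required.

In $\tA=M/L$ the elements $z$ and $\pr((x-1)z)=u$ both have order $n$. So the image of $Z$ has order $n^2$, and $L\cap Z=0$.

Finally, take $L=0$ if $i$ is even. If $i$ is odd, take $L=fM$, where $f\geq3$ is any multiple of $|\Gamma|$; here $M\cong\ZZ^h\oplus Z$ as a group. In both cases $L$ has finite index, $\eta(L)=0$, $L\cap Z=0$, and $x$ has order $d$ on the non-trivial module $M/(L+Z)$. We have $(x^{dl}-1)y=[l]_q\tau(x-1)z$ and $(x^{dl}-1)z=[l]_qr(x-1)z$, so $x$ has order $dn$ on $M/L$.
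\end{proof}

For $n=1$ we have $Z=0$ and $\Gamma=0$, and we recover the known description of balanced regular Cayley maps by ideals of polynomial rings; see~\cite{Chen}. The tuples with $n>1$ give all the unbalanced maps.

%%%%%%%%%%%
\section{Further applications of the classification}\label{sec:apps}
%%%%%%%%%%%

We begin with a consequence that holds for all finite abelian groups.

\begin{corollary}\label{cor:cyclic}
For every skew morphism $\varphi$ of a finite abelian group $A$ there is a cyclic subgroup $U$ of $A$ such that $\varphi$ induces an automorphism of $A/U$ and $|A:\ker\varphi|\leq|U|$. In particular, the index of $\ker\varphi$ is at most the exponent of $A$.
\end{corollary}
\begin{proof}
Let $U=\langle u\rangle$. By Lemma~\ref{lem:comp} it has order $n$, and $\langle z,\tu\rangle$ is invariant under $\alpha$. By~\eqref{eq:powers}, $\varphi$ and $\alpha$ induce the same mapping on $A/U=\tA/\langle z,\tu\rangle$. Also $|A:K|=|t(A)|\leq n$.
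\end{proof}

\subsection{Groups of odd order}

If $|A|$ is odd, then so is $n$. In this case the extension $\tA$ splits, and Theorem~\ref{thm:main} can be stated in terms of automorphisms of $A$ itself.

\begin{lemma}\label{lem:split}
For every type with $n$ odd there is a function $Q\colon\Delta\to\ZZ_n$ such that $Q(1-s)=0$ and $\xi\mapsto(\xi,Q(\xi))$ is a homomorphism from $\Delta$ to $\Gamma$.
\end{lemma}
\begin{proof}
We need a complement of $\langle\bar z\rangle$ in $\Gamma$ that contains $\bar v$. By the Chinese Remainder Theorem we may assume that $n$ is a power of an odd prime $p$. The pairs $(\xi,j)$ with $1-r\xi\equiv1\pmod p$ form a subgroup $P$ of index prime to $p$, which contains $\bar z$ and $\bar v$. By~\eqref{eq:mult} and Lemma~\ref{lem:sums}(a),(b), applied to the type $(1,n,1-r\xi)$, we have $nP=0$. So $P$ is a direct summand of $\Gamma$. By Lemma~\ref{lem:sums}(d) we have $\langle\bar z\rangle\cap\langle\bar v\rangle=0$. Hence $\bar z$ is an element of the largest order $n$ in $P/\langle\bar v\rangle$, and it generates a direct summand of this group. The assertion follows.
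\end{proof}

Fix one such function $Q$ for each type with $n$ odd. For a frame of this type, $\mu(a)=t(a)+rQ(t(a))$ defines a homomorphism $\mu\colon A\to\ZZ_n$ with $\mu(v)=1-s$.

\begin{proposition}\label{prop:odd}
For a frame with $n$ odd, the compatible automorphisms $\alpha$ are in bijection with the pairs $(\beta,u)\in\Aut(A)\times A$ such that $nu=0$ and for all $a\in A$:
\begin{enumerate}[label={\rm (B\arabic*)}]
\item\label{B1} $\beta(a)\equiv a-\mu(a)v$ and $u\equiv-rv\pmod K$; and
\item\label{B2} $\beta^d(a)=a+\mu(a)u$ and $\beta(u)=su$.
\end{enumerate}
The corresponding skew morphism is $\varphi(a)=\beta(a)+\bigl((1-s)e_l-Q(t(a))\bigr)u$, where $[l]_q=t(a)$.
\end{proposition}
\begin{proof}
Identify $a\in A$ with $(a,Q(t(a)))$. Then $\tA=A\oplus\langle z\rangle$, $\tv=v$ and $\lambda|_A=\mu$, and the two copies of $K$ coincide. By~\ref{A1}, the image of $\alpha-1$ lies in $A$. So $\alpha$ is given by $\beta=\alpha|_A$ and $\alpha(z)=z+u$. Now~\ref{A1} becomes~\ref{B1}. Given this, \ref{A2} implies~\ref{B2} by Lemma~\ref{lem:comp}, and~\ref{B2} implies~\ref{A2} because $\alpha^d(z)=z+[d]_su$. The last formula is~\eqref{eq:main}.
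\end{proof}

\subsection{Enumeration for $p$-groups}

Let $p$ be an odd prime, let $A$ be a finite abelian $p$-group, and let $\beta\in\Aut(A)$ have order $m$. We say that a power $n>1$ of $p$ dividing $m$ is a \emph{level} of $\beta$ if the subgroup $(\beta^{m/n}-1)A$ is cyclic of order $n$, and either $p$ divides $m/n$, or $\beta$ acts on this subgroup as multiplication by an integer $s\not\equiv1\pmod p$. Below, $\phi$ is Euler's function.

\begin{theorem}\label{thm:count}
The proper skew morphisms of $A$ are in bijection with the triples $(\beta,n,u)$, where $\beta\in\Aut(A)$, $n$ is a level of $\beta$, and $u$ is a generator of $(\beta^{\ord(\beta)/n}-1)A$. The corresponding skew morphism has the same order as $\beta$, and its kernel has index $n$. In particular, the number of skew morphisms of $A$ is
\[ \sum_{\beta\in\Aut(A)}\Bigl(1+\sum_{n\text{ a level of }\beta}\phi(n)\Bigr). \]
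\end{theorem}
\begin{proof}
For a proper skew morphism, $n>1$ is a power of $p$. Each $1-rt(a)$ is a unit of $p$-power order, so it is congruent to $1$ modulo $p$. As some $t(a)$ is a unit, $p$ divides $r$. For a type with $p\mid n$, the condition $p\mid r$ holds if and only if $p\mid d$ or $s\not\equiv1\pmod p$.

Fix such a type. By~\eqref{eq:mult} and Theorem~\ref{thm:hd}, the group $\Delta$ is cyclic of order $n$, and its generators are the units of $\ZZ_n$. The homomorphism $\xi\mapsto\xi+rQ(\xi)$ sends $1$ to a unit, so it is an isomorphism from $\Delta$ to $\ZZ_n$. Hence frames of this type correspond bijectively to epimorphisms $\mu\colon A\to\ZZ_n$. We have $K=\ker\mu$, and~\ref{B1} says that $\mu\beta=s\mu$ and $\mu(u)=q-1$.

If $\beta$ has order $dn$, then so does $\alpha$. Conversely, let $\alpha$ have order $dn$, and suppose that $\beta^j=1$ for $j=dn/p'$ with $p'$ prime. Since $u$ has order $n$ and $\beta^{dl}(a)=a+[l]_q\mu(a)u$, we have $p'\neq p$. Now $s^j=1$ and $p'[j]_s=[dn]_s=0$, so $[j]_s=0$. Then $\alpha^j(z)=z+[j]_su=z$ and $\alpha^j=1$, a contradiction. So $\beta$ has order $dn$, and $(\beta,n,u)$ is a triple as in the statement.

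Finally, given any such triple, put $d=\ord(\beta)/n$. There are a unique $s\in\ZZ_n$ and a unique epimorphism $\mu\colon A\to\ZZ_n$ satisfying~\ref{B2}. As $\beta^d$ has $p$-power order, $s^d\equiv1\pmod p$. So $(d,n,s)$ is a type, and $p\mid r$ because $n$ is a level. Since $\beta$ commutes with $\beta^d$, we have $\mu\beta=s\mu$, and $\beta^d(u)=qu$ gives $\mu(u)=q-1$. So~\ref{B1} holds, and the result follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:odd}.
\end{proof}

\begin{corollary}\label{cor:elem}
For an odd prime $p$, the number of skew morphisms of $\ZZ_p^f$ is $|\GL_f(p)|+(p-1)J_f$. Here $J_f$ is the number of matrices in $\GL_f(p)$ that have, over the algebraic closure, a unique largest Jordan block, which either has size $p^j+1$ with $j\geq1$, or has size $2$ and eigenvalue different from $1$.
\end{corollary}
\begin{proof}
The only possible level is $p$. Let $p^{j+1}$ be the largest power of $p$ dividing $m=\ord(\beta)$, where $j\geq0$. A Jordan block of size $b$ contributes $\max(b-p^j,0)$ to the rank of $\beta^{m/p}-1$. So this rank is $1$ if and only if one block has size $p^j+1$ and all the others are smaller. In that case $s$ is the eigenvalue of this block, and $p$ divides $m/p$ if and only if $j\geq1$.
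\end{proof}

These results agree with the known enumerations. We have $J_2=(p-2)(p^2-1)$ and $J_3=(p^3-1)(p+1)(p-2)(1+p^2(p-2))$. This gives the numbers $2(p+1)(p-1)^3$ and $(p^3-1)(p^2-1)(p-1)(2p^3-3p^2+p+2)$ found in~\cite{DLYZ}. For $A=\ZZ_{p^e}$, an automorphism whose order has $p$-part $p^j>1$ contributes $p^{j-1}$ to the sum in Theorem~\ref{thm:count} if it is trivial modulo $p$, and $p^j$ otherwise. The total is
\[ p-1+\sum_{j=1}^{e-1}\phi(p^j)\bigl(p^{j-1}+(p-2)p^j\bigr)=\frac{(p-1)(p^{2e-1}-p^{2e-2}+2)}{p+1}, \]
which is the formula of Kov\'acs and Nedela~\cite{KN17}.

%%%%%%%%%%%
\section{Remarks}\label{sec:remarks}
%%%%%%%%%%%

If $A$ is cyclic, then $\tA$ is generated by $(1,0)$ and $z$, and Theorem~\ref{thm:main} describes each skew morphism by a bounded number of integers, without reference to smaller skew morphisms. This is an alternative characterisation of the kind asked for in~\cite{BH}. In higher rank any classification has to contain all automorphisms of $A$, and any classification of regular Cayley maps has to contain the ideals which describe the balanced ones. Theorems~\ref{thm:main} and~\ref{thm:maps} show that the general case needs only data of the same kind.

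We have not obtained a closed formula for the number of skew morphisms of an arbitrary finite abelian group; Theorem~\ref{thm:main} reduces this to counting automorphisms with a prescribed power. Similarly, Theorem~\ref{thm:maps} shows that the abelian groups admitting a regular Cayley map are exactly the groups $M/(L+\ZZ z)$. It would be interesting to turn this into a criterion on the invariant factors of $A$, as sought in~\cite{CJT07}.

\begin{thebibliography}{99}

\bibitem{AFG} B.~Amberg, S.~Franciosi and F.~de~Giovanni, \emph{Products of groups}, Oxford University Press, 1992.

\bibitem{BH} M.~Bachrat\'y and M.~Hagara, \emph{Recursive characterisation of skew morphisms of finite cyclic groups}, arXiv preprint, June 2025.

\bibitem{BJ} M.~Bachrat\'y and R.~Jajcay, \emph{Classification of coset-preserving skew-morphisms of finite cyclic groups}, Australas. J. Combin. \textbf{67} (2017), 259--280.

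\bibitem{Chen} H.~Chen, \emph{Quotients of polynomial rings and regular $t$-balanced Cayley maps on abelian groups}, arXiv:1407.5295.

\bibitem{CI} M.~D.~E.~Conder and I.~M.~Isaacs, \emph{Derived subgroups of products of an abelian and a cyclic subgroup}, J. London Math. Soc. \textbf{69} (2004), 333--348.

\bibitem{CJT07} M.~Conder, R.~Jajcay and T.~Tucker, \emph{Regular Cayley maps for finite abelian groups}, J. Algebraic Combin. \textbf{25} (2007), 259--283.

\bibitem{CJT16} M.~Conder, R.~Jajcay and T.~Tucker, \emph{Cyclic complements and skew morphisms of groups}, J. Algebra \textbf{453} (2016), 68--100.

\bibitem{CT} M.~D.~E.~Conder and T.~W.~Tucker, \emph{Regular Cayley maps for cyclic groups}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3585--3609.

\bibitem{DLYZ} S.~Du, W.~Luo, H.~Yu and J.~Zhang, \emph{Skew-morphisms of elementary abelian $p$-groups}, arXiv:2205.07734.

\bibitem{DYL} S.~Du, H.~Yu and W.~Luo, \emph{Regular Cayley maps of elementary abelian $p$-groups: classification and enumeration}, arXiv:2210.00699.

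\bibitem{Hall} M.~Hall, Jr., \emph{The theory of groups}, Macmillan, New York, 1959.

\bibitem{He} J.~He, \emph{Skew-product groups of finite abelian $p$-groups}, arXiv:2609.38250.

\bibitem{Hu} K.~Hu, \emph{Classification and enumeration of skew morphisms of skew-type four on cyclic $2$-groups}, arXiv:2609.17199.

\bibitem{HD} T.~E.~Hull and A.~R.~Dobell, \emph{Random number generators}, SIAM Rev. \textbf{4} (1962), 230--254.

\bibitem{Ito} N.~It\^o, \emph{\"Uber das Produkt von zwei abelschen Gruppen}, Math. Z. \textbf{62} (1955), 400--401.

\bibitem{JS} R.~Jajcay and J.~\v{S}ir\'a\v{n}, \emph{Skew-morphisms of regular Cayley maps}, Discrete Math. \textbf{244} (2002), 167--179.

\bibitem{KN11} I.~Kov\'acs and R.~Nedela, \emph{Decomposition of skew-morphisms of cyclic groups}, Ars Math. Contemp. \textbf{4} (2011), 329--349.

\bibitem{KN17} I.~Kov\'acs and R.~Nedela, \emph{Skew-morphisms of cyclic $p$-groups}, J. Group Theory \textbf{20} (2017), 1135--1154.

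\end{thebibliography}

\end{document}
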